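\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\col}{col}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\begin{document}
\title{When does hierarchical group-lasso regularization\\ obey strong hierarchy?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \textsc{glinternet} method of Lim and Hastie rests on an equivalence between a constrained overlapped group-lasso and an ordinary group-lasso, from which strong hierarchy of the estimates is inferred. We extend the equivalence to interactions of any order and to any loss, and then examine the inference. With the standard equal weights it is false, even as an almost sure statement. For two categorical variables we find all designs and weights for which hierarchy fails with positive probability, and we give a balanced design in five variables on which it fails for every symmetric choice of weights. We then prove that generic weights repair the method, without any rank condition. Explicit weights arbitrarily close to one give a unique and almost surely hierarchical solution on every categorical design in which no term is confounded with the intercept. For almost all weights, hierarchy also holds for any fixed response, discrete or continuous, whose marginal scores are nonzero.
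\end{abstract}

\section{Introduction}

An estimated interaction is hard to interpret if the terms beneath it are missing from the model. Write $\theta_S$ for the effect of a set $S$ of variables, so that single variables give main effects and larger sets give interactions.

\begin{definition}
An estimate obeys strong hierarchy if $\hat\theta_S\neq0$ implies $\hat\theta_T\neq0$ for every nonempty $T\subset S$.
\end{definition}

Lim and Hastie \cite{LH} proposed \textsc{glinternet} to fit pairwise interaction models with this property. Their main theorem says that, for two categorical variables, an overlapped group-lasso with sum-to-zero constraints is equivalent to an ordinary group-lasso \cite{YL} on indicator matrices. Strong hierarchy is then deduced on the grounds that the components of a selected group are nonzero together, and later accounts repeat this argument \cite{HWS,YB}.

The argument is incomplete, since a selected group can have a zero component. One would expect this to be an event of probability zero. Such a statement has been proved for hierNet with an added ridge penalty \cite{BTT}, but we know of no proof for \textsc{glinternet}. It turns out that the answer depends on the weights $\gamma_S$ that multiply the group norms, which \cite{LH} sets equal to one. Our results are as follows.

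\begin{enumerate}
\item The equivalence holds for any number of categorical and continuous variables, interactions of any order, any weights and any loss. It also gives a formula for the estimated effects (Theorem \ref{thm:equiv}).
\item On any design, almost all weights give a unique solution that obeys strong hierarchy for almost every response, provided no term is confounded with the intercept. One explicit choice of weights works for all categorical designs (Theorem \ref{thm:regular}).
\item For a fixed response and almost all weights, we characterize the effects that vanish inside a selected group. They all have marginal score exactly zero. This result applies to binary and count responses (Theorem \ref{thm:fixed}).
\item Equal weights do not have these properties. Theorem \ref{thm:two} lists all failures for two categorical variables, and Theorem \ref{thm:five} shows that no rule which treats the variables symmetrically can avoid failure. Theorem \ref{thm:rank} gives designs on which all weights work.
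\end{enumerate}

\subsection{A small example}\label{sec:example}

Take two binary variables $F_1,F_2$ and three observations, with $(F_1,F_2)=(0,0),(0,1),(1,0)$ and responses $0,6,2$. With squared error loss, unit weights and $\lambda=\sqrt2$, the unique \textsc{glinternet} solution has residuals $-1,1,0$ and
\[
\hat\mu=3,\qquad \hat\beta_1=0,\qquad \hat\beta_2=(-1,1),\qquad
\hat\beta_{12}=\begin{pmatrix}-1&1\\0&0\end{pmatrix}.
\]
The main effect of $F_1$ is $\hat\beta_1$ plus the vector of row means of $\hat\beta_{12}$, which is zero. The interaction is $\hat\beta_{12}$ with its row and column means removed, which is not zero. We show in Section \ref{sec:two} that the same happens for all nearby responses. If the responses are pure Gaussian noise, the probability of violating hierarchy on this design tends to $1/3$ as $\lambda\to0$.

\subsection{Organization of the paper}

Section \ref{sec:background} sets up the two optimization problems and their optimality conditions. Section \ref{sec:results} contains the theorems and their proofs. Section \ref{sec:related} compares them with earlier work, and Section \ref{sec:discussion} describes what remains open.

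\section{Background and notation}\label{sec:background}

There are $n$ observations of a response and of $p$ variables. The response vector is $\Y$, its mean is $\bar Y$, and all norms are Euclidean.

\subsection{Interactions of any order}

Variable $j$ is represented by an $n\times L_j$ matrix $\X_j$, with $L_j\geq2$, and a vector $e_j\in\R^{L_j}$ such that $\X_je_j=\ind$. For a categorical variable $F_j$, the matrix $\X_j$ is the indicator matrix and $e_j$ is a vector of ones. For a continuous variable $Z_j$, we take $\X_j=[\ind\ \ \mathbf{Z}_j]$ and $e_j=(1,0)^\top$. We call $(\X_1,\dots,\X_p)$ the \emph{design}.

For $S\subseteq\{1,\dots,p\}$, let $\X_S$ be the row-wise Kronecker product of the $\X_j$, $j\in S$, with $\X_\emptyset=\ind$. It has $L_S=\prod_{j\in S}L_j$ columns. Put
\[
\nu_S=\prod_{j\in S}\|e_j\|^2,\qquad
P_S=\bigotimes_{j\in S}\Bigl(I-\frac{e_je_j^\top}{\|e_j\|^2}\Bigr),\qquad
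H_S=\col(P_S).
\]
For categorical variables, $H_S$ consists of the arrays that sum to zero along each index. For $T\subseteq S$, let $E_{T,S}:\R^{L_T}\to\R^{L_S}$ take the tensor product with the vectors $e_j$, $j\in S\setminus T$, placed in their proper positions. Then
\begin{equation}\label{eq:anova}
\X_SE_{T,S}=\X_T,\qquad E_{T,S}^\top E_{T,S}=\nu_{S\setminus T}I,\qquad
\R^{L_S}=\bigoplus_{T\subseteq S}E_{T,S}H_T.
\end{equation}
The last sum is orthogonal. It is the anova decomposition, obtained by splitting each $\R^{L_j}$ into the span of $e_j$ and its complement. For $\rr\in\R^n$ we write
\[
g_T(\rr)=P_T\X_T^\top\rr,\qquad \G_S=\X_S\X_S^\top,\qquad Q_S(\rr)=\|\X_S^\top\rr\|^2 .
\]
We call $g_T(\rr)$ the \emph{score} of $T$, and $g_T(\Y-\bar Y\ind)$ its \emph{marginal score}.

\subsection{The two penalized problems}

Fix a family $\C$ of nonempty sets of variables, called \emph{terms}, which contains every nonempty subset of each of its members. The \emph{pairwise model} consists of all sets of size one or two. Given a loss $\ell$, a parameter $\lambda>0$ and weights $\gamma_S>0$, the group-lasso is
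\begin{equation}\label{eq:gl}
\min_{\mu,\beta}\ \ell\Bigl(\mu\ind+\sum_{S\in\C}\X_S\beta_S\Bigr)+\lambda\sum_{S\in\C}\gamma_S\|\beta_S\|.
\end{equation}
The constrained overlapped group-lasso has a coefficient $\alpha_{T,S}\in H_T$ for each $S\in\C$ and each nonempty $T\subseteq S$. It is
\begin{equation}\label{eq:ogl}
\min_{\mu,\alpha}\ \ell\Bigl(\mu\ind+\sum_{T\in\C}\X_T\theta_T\Bigr)
+\lambda\sum_{S\in\C}\gamma_S\Bigl(\sum_{\emptyset\neq T\subseteq S}\nu_{S\setminus T}\|\alpha_{T,S}\|^2\Bigr)^{1/2},
\qquad \theta_T=\sum_{S\supseteq T}\alpha_{T,S}.
\end{equation}
The $\theta_T$ are the effects. In both problems, $\eta$ denotes the argument of $\ell$. Rescaling a group $\X_S$ amounts to changing its weight. For two variables and unit weights, \eqref{eq:ogl} gives the penalties of \cite{LH}.

\subsection{Losses and optimality conditions}

Except in Theorem \ref{thm:equiv}, we take
\[
\ell(\eta)=\sum_{i=1}^n\bigl[\psi(\eta_i)-Y_i\eta_i\bigr],
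\]
where $\psi$ is real analytic on $\R$ and $\psi''>0$. The \emph{standard losses} are squared error, logistic and Poisson loss, for which $\psi(t)$ is $t^2/2$, $\log(1+e^t)$ and $e^t$. A response is \emph{admissible} if each function $\psi(t)-Y_it$ is bounded below and $\bar Y\in\psi'(\R)$. For the three standard losses this includes, respectively, all real vectors, all nonconstant binary vectors and all nonzero vectors of counts. We consider only admissible responses. The residual is $\rr=\Y-\psi'(\eta)$, with $\psi'$ applied to each entry.

\begin{lemma}\label{lem:kkt}
Problem \eqref{eq:gl} has a solution, and all solutions have the same $\eta$ and $\rr$. A point $(\mu,\beta)$ is a solution if and only if $\beta_S=c_S\X_S^\top\rr$ for numbers $c_S\geq0$ such that
\begin{equation}\label{eq:kkt}
\ind^\top\rr=0,\qquad Q_S(\rr)\leq\lambda^2\gamma_S^2\ \text{ for all $S$, with equality if $c_S>0$.}
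\end{equation}
In that case
\begin{equation}\label{eq:Y}
\Y=\rr+\psi'\Bigl(\mu\ind+\sum_Sc_S\G_S\rr\Bigr).
\end{equation}
Conversely, any $(\rr,\mu,c)$ with $c\geq0$ satisfying \eqref{eq:kkt} gives a solution for the response \eqref{eq:Y}.
\end{lemma}

\begin{proof}
The loss is bounded below, so $\beta$ is bounded on sublevel sets of the objective. Put $u=\sum_S\X_S\beta_S$. Jensen's inequality gives $\ell(\mu\ind+u)\geq n\psi(\mu+\bar u)-n\bar Y\mu-\Y^\top u$. Since $\bar Y$ lies in the open interval $\psi'(\R)$, this tends to infinity as $|\mu|\to\infty$ with $u$ bounded. Hence a solution exists. Strict convexity of $\ell$ makes $\eta$ unique. The remaining statements are the subgradient conditions for \eqref{eq:gl}.
\end{proof}

The \emph{active set} of a solution is $\A=\{S:\hat\beta_S\neq0\}=\{S:c_S>0\}$. We write $Q_\A=(Q_S)_{S\in\A}$ and $\gamma_\A^2=(\gamma_S^2)_{S\in\A}$.

\subsection{Counting dimensions}

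``Null'' and ``almost every'' refer to Lebesgue measure. We use three standard facts.
\begin{enumerate}
\item[(D1)] A locally Lipschitz map from a manifold of dimension less than $N$ into $\R^N$ has null image.
\item[(D2)] The critical values of a smooth map into $\R^N$ form a null set (Sard's theorem), and the preimage of a regular value is empty or a submanifold of codimension $N$ \cite{Milnor}. In particular, if the domain has dimension at most $N$, then almost every point has a countable preimage.
\item[(D3)] A null set that is defined by a first-order formula in polynomials with real algebraic coefficients contains no point whose coordinates are algebraically independent over $\mathbb{Q}$.
\end{enumerate}
For (D3), quantifier elimination \cite{BCR} writes the set as a finite union of pieces given by polynomial equations and strict inequalities, again with algebraic coefficients. A piece with no nontrivial equation is open, hence empty.

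\section{Methodology and results}\label{sec:results}

We first reduce hierarchy to the question of whether a score vanishes. We then show that generic weights prevent this, and that symmetric weights do not.

\subsection{Equivalence at every order}

\begin{theorem}\label{thm:equiv}
Let $\ell:\R^n\to\R$ be any function. The substitution $\beta_S=\sum_{\emptyset\neq T\subseteq S}E_{T,S}\alpha_{T,S}$ is a bijection from the solutions of \eqref{eq:ogl} onto the solutions of \eqref{eq:gl}, and it preserves $\mu$ and $\eta$. If $\ell$ is differentiable and $\rr=-\nabla\ell(\hat\eta)$, then
\begin{equation}\label{eq:theta}
\hat\theta_T=\kappa_T\,g_T(\rr),\qquad
\kappa_T=\sum_{S\supseteq T}\frac{\|\hat\beta_S\|}{\lambda\gamma_S\,\nu_{S\setminus T}} .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{eq:anova}, each $\beta_S$ is uniquely $\sum_{T\subseteq S}E_{T,S}\alpha_{T,S}$, where $T=\emptyset$ is now allowed and $\alpha_{T,S}=P_TE_{T,S}^\top\beta_S/\nu_{S\setminus T}$. Moreover,
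\[
\X_S\beta_S=\sum_{T\subseteq S}\X_T\alpha_{T,S},\qquad
\|\beta_S\|^2=\sum_{T\subseteq S}\nu_{S\setminus T}\|\alpha_{T,S}\|^2 .
\]
Moving a nonzero $\alpha_{\emptyset,S}$ into $\mu$ leaves $\eta$ unchanged and strictly lowers the penalty. The solutions of \eqref{eq:gl} are therefore its minimizers over the subspace where every $\alpha_{\emptyset,S}$ is zero. On this subspace its objective is that of \eqref{eq:ogl}.

If $\hat\beta_S\neq0$, stationarity in $\beta_S$ gives $\hat\beta_S=c_S\X_S^\top\rr$ with $c_S=\|\hat\beta_S\|/(\lambda\gamma_S)$. The same identity is trivial if $\hat\beta_S=0$. Hence $\hat\alpha_{T,S}=c_Sg_T(\rr)/\nu_{S\setminus T}$, and summing over $S$ gives \eqref{eq:theta}.
\end{proof}

Thus the copies of an effect in different groups never cancel one another. We say that a solution has a \emph{gap} at $T$ if $T$ is contained in an active group and $\hat\theta_T=0$. For such a $T$ we have $\kappa_T>0$, so there is a gap exactly when $g_T(\rr)=0$. Strong hierarchy holds if there is no gap at any non-maximal term of $\C$.

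\subsection{Strong hierarchy through generic weights}

Let
\[
V_\emptyset=\ind^\perp,\qquad V_T=\{\rr\in\ind^\perp:g_T(\rr)=0\},\qquad d_T=n-1-\dim V_T .
\]
For a categorical main effect, $d_T$ is the number of observed levels minus one. For a nonconstant continuous variable it is one. If $d_T=0$, then $T$ is confounded with the intercept, and \eqref{eq:theta} gives $\hat\theta_T=0$ for every response. We must therefore assume $d_T\geq1$.

\begin{definition}
The weights are regular for a design if $\gamma_\A^2$ is a regular value of the restriction of $Q_\A$ to $V_T$, for every nonempty $\A\subseteq\C$ and every $T\in\C\cup\{\emptyset\}$.
\end{definition}

Regularity does not involve the response, the loss or $\lambda$.

\begin{lemma}\label{lem:regular}
For each design, almost all weights are regular. Weights that are algebraically independent over $\mathbb{Q}$ are regular for every design in which the $\X_j$ and $e_j$ have algebraic entries, and so for every categorical design.
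\end{lemma}

\begin{proof}
Apply (D2) to the finitely many maps in the definition. If the entries are algebraic, the null set of irregular weights is of the form required in (D3).
\end{proof}

For an explicit choice, assign distinct primes $q_S$ to the terms and put
\begin{equation}\label{eq:weights}
\gamma_S=\exp\bigl(\varepsilon\sqrt{q_S}\bigr),
\end{equation}
where $\varepsilon>0$ is rational and as small as we like. The exponents are algebraic and linearly independent over $\mathbb{Q}$. By the Lindemann--Weierstrass theorem \cite{Baker}, their exponentials are algebraically independent.

\begin{theorem}\label{thm:regular}
Suppose that the weights are regular for the design.
\begin{enumerate}
\item[(a)] The solution is unique for every response and every $\lambda>0$.
\item[(b)] If $d_T\geq1$, then for each $\lambda$ the responses with a gap at $T$ form a null set. Also, for almost every response there is a gap at $T$ for at most countably many $\lambda$.
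\item[(c)] If $d_T\geq2$, then for almost every response there is no $\lambda$ with a gap at $T$.
\end{enumerate}
In particular, if $\Y$ has a density and $d_T\geq1$ for every non-maximal term, then at each $\lambda$ strong hierarchy holds with probability one.
\end{theorem}

\begin{proof}
Suppose that $(\mu,c)$ and $(\mu',c')$ describe two different solutions, and let $\A$ be the union of their active sets. They share $\eta$ and $\rr$, so $c\neq c'$ and
\[
\sum_{S\in\A}(c_S-c_S')\,\G_S\rr=(\mu'-\mu)\ind .
\]
The gradient of $Q_S$ at $\rr$ is $2\G_S\rr$. Hence the differentials of the $Q_S$, $S\in\A$, are linearly dependent on $V_\emptyset$ at the point $\rr/\lambda$. But $Q_\A(\rr/\lambda)=\gamma_\A^2$ by \eqref{eq:kkt}, which contradicts regularity. This proves (a).

Now suppose that there is a gap at $T$ and that the active set is $\A$. Then $u=\rr/\lambda$ belongs to
\[
M=\{u\in V_T:Q_\A(u)=\gamma_\A^2\}.
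\]
By regularity, $M$ is a manifold of dimension $n-1-d_T-|\A|$. By \eqref{eq:Y}, the response is in the image of the smooth map
\[
(u,\mu,c,\lambda)\longmapsto\lambda u+\psi'\Bigl(\mu\ind+\lambda\sum_{S\in\A}c_S\G_Su\Bigr)
\]
on $M\times\R\times\R^\A\times(0,\infty)$. The domain has dimension $n-d_T+1$, or $n-d_T$ when $\lambda$ is fixed. There are finitely many $\A$, so (D1) gives (c) and the first part of (b), and (D2) gives the second part of (b).
\end{proof}

For the standard losses, ``countably many'' can be replaced by ``finitely many''. Indeed, the set of $\lambda$ in question is definable in the real field with the exponential function. By Wilkie's theorem \cite{Wilkie}, every such subset of $\R$ is a finite union of points and intervals.

The condition $d_T\geq2$ in (c) cannot be weakened, whatever the weights. Take squared error loss and a $2\times2$ table with counts $(n_{11},n_{12},n_{21},n_{22})=(2,1,1,1)$. Solve \eqref{eq:Y} and $\ind^\top\rr=0$ with $c_1=c_2=0$ and $c_{12}=c$. The cell sums of $\rr$ are
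\[
s_{ab}=\frac{\bar Y_{ab}-\mu}{c+1/n_{ab}},\qquad \sum_{a,b}s_{ab}=0 .
\]
For cell means $(3/2,-2,-2,2)$ and $c=1$, we get $s=(1,-1,-1,1)$, and the derivative of $s_{11}+s_{12}$ in $c$ is $-1/13$. For every nearby response, $s_{11}+s_{12}$ therefore vanishes at some $c$ near $1$. There $Q_1(\rr)=0$ and $Q_2(\rr)$ is small, so \eqref{eq:kkt} holds with $\lambda=\|s\|/\gamma_{12}$. This solution has $\hat\theta_1=0$ and $\hat\theta_{12}\neq0$.

\subsection{Strong hierarchy for a fixed response}

Theorem \ref{thm:regular}(b) says nothing about binary or count responses, which lie in a null set. We now hold the response fixed and vary only the weights. For nonempty $\A\subseteq\C$ and $\tau\in\R^\A$, let $\rr_\A(\tau)$ be the residual of the ridge problem
\begin{equation}\label{eq:ridge}
\min_{\mu,w}\ \ell\Bigl(\mu\ind+\sum_{S\in\A}\tau_S\X_Sw_S\Bigr)+\frac12\sum_{S\in\A}\|w_S\|^2 .
\end{equation}

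\begin{lemma}\label{lem:ridge}
The map $\rr_\A$ is real analytic on $\R^\A$, and $\rr_\A(0)=\Y-\bar Y\ind$. A solution of \eqref{eq:gl} with active set $\A$ has residual $\rr_\A(\tau)$, where $\tau_S=\sqrt{c_S}$.
\end{lemma}

\begin{proof}
A minimizer of \eqref{eq:ridge} exists by the argument of Lemma \ref{lem:kkt}. The Hessian in $(\mu,w)$ is positive definite: the penalty handles directions that change $w$, and $\psi''>0$ handles the direction of $\mu$. The minimizer is thus the only stationary point, and it is analytic in $\tau$ by the implicit function theorem. At $\tau=0$ it has $\psi'(\mu)=\bar Y$. The stationarity equations are $\ind^\top\rr=0$ and $w_S=\tau_S\X_S^\top\rr$. By Lemma \ref{lem:kkt}, a solution of \eqref{eq:gl} satisfies them with $\tau_S=\sqrt{c_S}$ and $w_S=\hat\beta_S/\tau_S$.
\end{proof}

Call $T$ \emph{silent} for $\A$ if $g_T(\rr_\A(\tau))=0$ for all $\tau$. A silent term has marginal score zero. If a term lies in an active group and is silent for the active set, then there is a gap at that term. Call $(\gamma,\lambda)$ \emph{exceptional} if some solution has any other gap.

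\begin{theorem}\label{thm:fixed}
Fix any design and any admissible response.
\begin{enumerate}
\item[(a)] For each $\lambda$, the weights $\gamma$ for which $(\gamma,\lambda)$ is exceptional form a null set.
\item[(b)] For almost every $\gamma$, the pair is exceptional for at most countably many $\lambda$, and for only finitely many if the loss is standard.
\item[(c)] Suppose that the loss is squared error and that the $\X_j$, the $e_j$, $\Y$ and $\lambda$ are algebraic. Then the pair is not exceptional for the weights \eqref{eq:weights}.
\end{enumerate}
If every non-maximal term has a nonzero marginal score, then strong hierarchy holds at every pair that is not exceptional.
\end{theorem}

\begin{proof}
Fix $\A$ and a term $T$ that is not silent for $\A$. Some coordinate $f$ of $g_T(\rr_\A(\tau))$ is an analytic function on $\R^\A$ that is not identically zero. At each zero of $f$, some partial derivative $\partial^kf$, possibly $f$ itself, vanishes and has nonzero gradient. The zeros of $f$ are therefore covered by countably many smooth hypersurfaces $\Sigma_k\subset\R^\A$.

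Suppose that a solution has active set $\A$ and a gap at $T$. By Lemma \ref{lem:ridge} and \eqref{eq:kkt},
\[
\gamma_\A^2=\lambda^{-2}Q_\A(\rr_\A(\tau))\qquad\text{for some $k$ and some $\tau\in\Sigma_k$.}
\]
The right side is a smooth map into $\R^\A$. Its domain has dimension $|\A|-1$ when $\lambda$ is fixed, and $|\A|$ when $\lambda$ varies. There are finitely many pairs $(\A,T)$, so (D1) gives (a) and (D2) gives countability in (b). Finiteness follows from Wilkie's theorem as before. In (c), the null set from (a) is described by \eqref{eq:theta}, \eqref{eq:kkt} and \eqref{eq:Y} through polynomials with algebraic coefficients, so (D3) applies. The last statement holds because a term with nonzero marginal score is never silent.
\end{proof}

The condition on the marginal scores cannot be dropped. Take one observation in each cell of a $2\times2$ table, with $\Y=(1,0,0,1)$, a standard loss and any weights. For $\lambda<1/\gamma_{12}$, the residual $\rr=\frac12\lambda\gamma_{12}(1,-1,-1,1)$ satisfies \eqref{eq:kkt} and \eqref{eq:Y} for some $\mu$ and $c_{12}>0$, with $c_1=c_2=0$. The estimate is a pure interaction.

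For case-control data, the condition can sometimes be checked from the sample sizes alone.

\begin{corollary}
Consider the pairwise model with $p$ categorical variables and logistic loss. Almost every $\gamma$ has the following property. For every data set in which no variable is constant and the numbers of cases and controls are positive and coprime, the solution is unique for all $\lambda$ and obeys strong hierarchy for all but finitely many $\lambda$.
\end{corollary}

\begin{proof}
Let there be $k$ cases, and let level $a$ of a variable contain $n_a$ observations and $k_a$ cases. The marginal score has entries $k_a-n_ak/n$. If they all vanish, then $n$ divides every $n_a$, because $\gcd(k,n)=1$. The variable is then constant. Now apply Theorems \ref{thm:regular}(a) and \ref{thm:fixed}(b) to each of the countably many data sets.
\end{proof}

\subsection{Interaction between two categorical variables}\label{sec:two}

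In the setting of the main theorem of \cite{LH}, we can list all failures. Cross-tabulate $F_1$ and $F_2$, with one row for each observed level of $F_1$ and one column for each observed level of $F_2$. We call the table \emph{L-shaped} if it has exactly two rows, one of which has no empty cell and the other a single occupied cell. We label these rows $a$ and $a'$, and the single occupied cell $(a',b)$.

\begin{theorem}\label{thm:two}
Take the pairwise model in two nonconstant categorical variables, with squared error loss and any $\lambda$ and $\gamma$. The responses for which some solution has $\hat\theta_{12}\neq0$ and $\hat\theta_1=0$ have positive measure if and only if $\gamma_{12}=\gamma_2$ and the table is L-shaped. In that case they include a nonempty open set on which the solution is unique.

With equal weights, such an open set still exists after any number of categorical variables and their interactions are added, provided there is a column $b'\neq b$ such that each new variable is nonconstant on at least one of the cells $(a,b)$ and $(a,b')$.
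\end{theorem}

\begin{proof}
Let the table have $l\geq2$ rows, and put $V=V_{\{1\}}=\ker\X_1^\top$, so that $\dim V=n-l$. Write $s$ for the table of cell sums of $\rr$. Then $Q_{12}(\rr)$ is the sum of squared entries of $s$, and $Q_2(\rr)$ is the sum of its squared column totals. As $\rr$ ranges over $V$, the table $s$ ranges over all tables that are supported on the occupied cells and have zero row totals.

We first prove necessity. If $\hat\theta_{12}\neq0$ and $\hat\theta_1=0$, then $\rr\in V$, so group $1$ is inactive and
\begin{equation}\label{eq:two}
\Y=\rr+\mu\ind+c_2\G_2\rr+c_{12}\G_{12}\rr,\qquad Q_{12}(\rr)=\lambda^2\gamma_{12}^2 .
\end{equation}
Moreover, either $c_2=0$ or $q(\rr)=0$, where $q=\gamma_{12}^2Q_2-\gamma_2^2Q_{12}$. The level set of $Q_{12}$ in $V$ is a manifold of dimension $n-l-1$. Counting parameters in \eqref{eq:two}, we see from (D1) that the responses with $c_2=0$ form a null set. So do all the responses \eqref{eq:two} if $l\geq3$ or if $\G_2=\G_{12}$.

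Suppose that $q$ does not vanish identically on $V$. Its zero set in $V$ is the union of its regular part and its kernel. These are manifolds of dimension at most $n-l-1$, and both are invariant under positive scaling. Since $Q_{12}$ has nonzero radial derivative on its level set, imposing that level lowers each dimension by one. There are then at most $n-l+1$ parameters in \eqref{eq:two}, and again we get a null set.

Positive measure therefore requires $l=2$, $\G_2\neq\G_{12}$ and $q\equiv0$ on $V$. Since $\G_2\neq\G_{12}$, some column $b$ has both cells occupied. A second such column would allow a nonzero $s$ with zero row and column totals, for which $q<0$. Every other column thus has just one occupied cell. Let $(a,b')$ be one of these. The table with $s_{ab}=1$, $s_{ab'}=-1$ and zeros elsewhere has $Q_2=Q_{12}=2$, so $\gamma_{12}=\gamma_2$. If the other row $a'$ had an occupied cell $(a',b'')$ with $b''\neq b$, then also setting $s_{a'b}=1$ and $s_{a'b''}=-1$ would give $Q_2=6$ and $Q_{12}=4$, a contradiction. Hence the table is L-shaped.

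For sufficiency, note that in an L-shaped table $Q_2-Q_{12}=2s_{ab}s_{a'b}$, and $s_{a'b}=0$ on $V$. Let
\[
M=\{\rr\in V:Q_{12}(\rr)=\lambda^2\gamma_{12}^2,\ s_{ab}\neq0\},
\]
which is a nonempty manifold of dimension $n-3$. Every $\rr\in M$ satisfies \eqref{eq:kkt}, with equality for groups $2$ and $12$ and with $Q_1(\rr)=0$. So for any $\mu$ and any $c_2,c_{12}>0$, it is the residual for the response \eqref{eq:two}.

The vectors $\ind$, $\G_2\rr$ and $\G_{12}\rr$ are linearly independent. Indeed, $(\G_2-\G_{12})\rr$ is $s_{ab}$ times the indicator of row $a'$. This vector and $\ind$ are independent and orthogonal to $\rr$, whereas $\rr^\top\G_{12}\rr>0$. Since $\Y$ determines $\rr$, it follows that the solution is unique and that the map $(\rr,\mu,c_2,c_{12})\mapsto\Y$ is injective on the $n$-dimensional manifold $M\times\R\times(0,\infty)^2$. By invariance of domain, its image is open. On this image $g_1(\rr)=0$. The table $s$ has a single nonzero row, with total zero, so $g_{12}(\rr)\neq0$. Thus $\hat\theta_1=0$ and $\hat\theta_{12}\neq0$ by \eqref{eq:theta}.

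For the last statement, choose $\rr\in M$ that is positive on cell $(a,b)$, negative on cell $(a,b')$ and zero elsewhere. Its two nonzero cell sums are $\pm h$, where $2h^2=\lambda^2\gamma_{12}^2$. Let $S$ contain a new variable. Each entry of $\X_S^\top\rr$ is a difference $x_i-z_i$ with $x_i,z_i\geq0$ and $\sum x_i=\sum z_i=h$. By hypothesis, at least one of these two sums has two positive terms. Hence $Q_S(\rr)\leq\sum x_i^2+\sum z_i^2<2h^2$. The constraints for all new groups are therefore strict near $\rr$, and the preceding argument applies to a neighbourhood of $\rr$ in $M$.
\end{proof}

In two variables, then, hierarchy holds almost surely on all such designs exactly when $\gamma_{12}\notin\{\gamma_1,\gamma_2\}$. The standard weights violate this condition. L-shaped tables arise naturally: a binary variable whose rare level is seen only once forms one with any variable that has no such singleton level.

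We can now compute the failure probability in Section \ref{sec:example}. Put $m$ observations in each of the three cells, use unit weights, and let $\Delta_1=\bar Y_{10}-\bar Y_{00}$ and $\Delta_2=\bar Y_{01}-\bar Y_{00}$. We have $\hat\theta_1=0\neq\hat\theta_{12}$ exactly when $(s_{00},s_{01},s_{10})=(-h,h,0)$ with $h=\pm\lambda/\sqrt2$ and $c_{12}>0$. Averaging \eqref{eq:two} over the cells gives $\Delta_1=h(1/m+c_{12})$ and $\Delta_2=2h(1/m+c_2+c_{12})$. This failure therefore occurs exactly when, for one choice of sign,
\[
\frac{\lambda}{\sqrt2\,m}<\pm\Delta_1\leq\pm\frac{\Delta_2}{2}.
\]
Under an additive Gaussian model with $0<\mathbb{E}\Delta_1<\mathbb{E}\Delta_2/2$, its probability tends to one as $m\to\infty$ with $\lambda=o(m)$. Under pure Gaussian noise, $\Delta_1$ and $\Delta_2-2\Delta_1$ have correlation $-\sqrt3/2$, so each sign has limiting probability $1/12$ as $\lambda\to0$. Exchanging the variables gives two more disjoint regions, for a total of $1/3$.

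\subsection{Symmetric weights cannot guarantee hierarchy}

One might hope to avoid the problem by excluding empty cells, or by weighting main effects and interactions differently. Neither is enough.

Consider five binary variables and twelve runs. For each of the ten pairs $\{j,k\}$, one run sets $F_j=F_k=1$ and the other variables to zero. The last two runs set all five variables to one. Every cell of every two-way table contains three runs, so this is an orthogonal array of strength two. We repeat each run $m$ times.

There are eleven distinct runs, and we identify functions on them with vectors in $\R^{11}$. Let $x_j=2F_j-1$. Let $\sigma_{jk}=1$ if $k-j\equiv\pm1\pmod5$ and $\sigma_{jk}=-1$ otherwise. We regard $\sigma$ as a vector in $\R^{11}$ that is zero on the all-ones run. Put
\[
\mathcal{K}=\Bigl\{\mu+\sum_{j<k}t_{jk}\sigma_{jk}x_jx_k:\ \mu\in\R,\ t_{jk}>0\Bigr\}.
\]

\begin{theorem}\label{thm:five}
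Take the pairwise model on this design. Let the ten interactions have a common weight $\gamma_*$, and let the main effects have any weights. The set $\psi'(\mathcal{K})$ is open in $\R^{11}$. If the vector $\bar\Y$ of mean responses on the distinct runs satisfies
\begin{equation}\label{eq:five}
\bar\Y-\frac{\lambda\gamma_*}{2m}\,\sigma\in\psi'(\mathcal{K}),
\end{equation}
then the solution is unique, all ten interactions are nonzero, and all five main effects are zero.
\end{theorem}

\begin{proof}
We first check that $1$ and the ten products $x_jx_k$ form a basis of $\R^{11}$. Let $s$ be orthogonal to all of them. Write $s_{jk}$ for its entry on the run $\{j,k\}$, and put $D_j=\sum_{k\neq j}s_{jk}$. Orthogonality to $1-x_jx_k$ gives $D_j+D_k-2s_{jk}=0$. Summing over $k\neq j$ gives $D_j+\sum_kD_k=0$ for each $j$, so every $D_j$ is zero. Hence every $s_{jk}$ is zero, and orthogonality to $1$ makes the last entry zero. It follows that $\mathcal{K}$ is open, and so is $\psi'(\mathcal{K})$.

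Let $h=\lambda\gamma_*/2$. Choose $\eta\in\mathcal{K}$ with $\psi'(\eta)=\bar\Y-(h/m)\sigma$, extend it to the repeated runs, and put $\rr=\Y-\psi'(\eta)$. The sums of $\rr$ over the distinct runs form the vector $h\sigma$. Since $\sum_{k\neq j}\sigma_{jk}=0$ for each $j$, we have $\ind^\top\rr=0$ and $\X_j^\top\rr=0$. The two-way table $\X_{jk}^\top\rr$ thus has zero margins, and its entry for $F_j=F_k=1$ is $h\sigma_{jk}$. Hence
\[
\X_{jk}^\top\rr=h\sigma_{jk}\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad
Q_{jk}(\rr)=\lambda^2\gamma_*^2,\qquad \G_{jk}\rr=h\sigma_{jk}x_jx_k .
\]
So \eqref{eq:kkt} and \eqref{eq:Y} hold with $c_j=0$ and $c_{jk}=t_{jk}/h$. Every solution has $c_j=0$, because $Q_j(\rr)=0$, and the basis property then determines $\mu$ and the $c_{jk}$. The statements about the effects follow from \eqref{eq:theta}.
\end{proof}

For squared error loss, \eqref{eq:five} describes a nonempty open set of responses for every $\lambda$. For any standard loss, suppose that the data follow the corresponding model with linear predictor in $\mathcal{K}$, and that $\lambda\gamma_*=o(m)$. Then \eqref{eq:five} has probability tending to one, by the law of large numbers. Even weak hierarchy, which asks for only one of the two main effects, fails here.

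Permuting the five variables only reorders the runs. Any rule that computes weights from the design, and ignores the labels of variables and observations, must therefore give the ten interactions equal weights. No such rule can guarantee hierarchy almost surely. The weights in Theorem \ref{thm:regular} have to break the symmetry.

\subsection{Designs on which all weights work}

Both counterexamples confound a main effect with other terms. We now show that such confounding is necessary. Let $T$ be contained in a member of $\A\subseteq\C$. Let $W$ be the span of $\ind$ and the columns of $\X_UP_U$, where $U\neq T$ ranges over the terms contained in members of $\A$. Put $B=\X_TP_T$ and
\[
d_T(\A)=\dim(W+\col B)-\dim W .
\]
This is the number of independent contrasts of $\theta_T$ that are estimable in the model generated by $\A$.

\begin{theorem}\label{thm:rank}
Let the weights be arbitrary. Let $N_\lambda$ be the set of responses for which some solution has active set $\A$ and a gap at $T$. If $d_T(\A)\geq1$, then each $N_\lambda$ is null. If $d_T(\A)\geq2$, then $\bigcup_\lambda N_\lambda$ is null.
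\end{theorem}

\begin{proof}
For $S\in\A$, let $\Pi_S$ be the orthogonal projection onto $E_{T,S}H_T$ if $T\subseteq S$, and zero otherwise. Put $\tilde\X_S=\X_S(I-\Pi_S)$. By \eqref{eq:anova}, $\col\tilde\X_S\subseteq W$. Define the closed convex set
\[
K=\{u\in W:\ind^\top u=0,\ \|\tilde\X_S^\top u\|\leq\gamma_S\text{ for all }S\in\A\},
\]
and let $\pi$ be the projection onto $K$. This is a Lipschitz map that does not depend on $\Y$ or $\lambda$.

Let $\Y\in N_\lambda$, and write $\rr=\lambda u+z$ with $u\in W$ and $z\perp W$. Since $g_T(\rr)=0$, we have $\Pi_S\X_S^\top\rr=0$, so $\X_S^\top\rr=\lambda\tilde\X_S^\top u$. By Lemma \ref{lem:kkt}, $u$ belongs to $K$, each of its norm constraints holds with equality, and
\[
\eta=\mu\ind+\lambda\sum_{S\in\A}c_S\tilde\X_S\tilde\X_S^\top u\in W .
\]
The Cauchy--Schwarz inequality gives $\eta^\top(u'-u)\leq0$ for all $u'\in K$. Thus, with $w=u+\eta\in W$, we have $u=\pi(w)$ and $\eta=w-\pi(w)$.

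Next write $z=z_1+z_2$, with $z_1\in W^\perp\cap(W+\col B)$ and $z_2\in(W+\col B)^\perp$. The map $B^\top$ is injective on the first of these spaces, and $B^\top\rr=0$ gives $B^\top z_1=-\lambda B^\top u$. Hence $z_1=\lambda Ru$ for a fixed linear map $R$, and
\[
\Y=\lambda(I+R)\pi(w)+z_2+\psi'(w-\pi(w)).
\]
This is a locally Lipschitz function of $(w,z_2,\lambda)$, and $(w,z_2)$ ranges over a space of dimension $n-d_T(\A)$. Both claims follow from (D1).
\end{proof}

\begin{corollary}\label{cor:rank}
For any weights and any $\lambda$, strong hierarchy holds for almost every response in each of the following cases.
\begin{enumerate}
\item[(a)] The map $(\mu,\theta)\mapsto\mu\ind+\sum_{T\in\C}\X_T\theta_T$ is injective on $\R\times\prod_TH_T$.
\item[(b)] The model is pairwise and the design is an orthogonal array of strength three, that is, any $p\geq3$ categorical variables for which each three-way table has equal cell counts.
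\item[(c)] The terms have size at most $k$, the variables are categorical with at most $L$ levels, and we consider only solutions with at most $s$ active groups. The rows of the design are independent and identically distributed, and each level of each variable has conditional probability at least $\delta$ given the other variables. Finally,
\[
n\geq16\,\delta^{-k}s\,\bigl(L^k+k\log(p+1)\bigr).
\]
Here the conclusion holds with probability at least $1-\exp(-n\delta^k/16)$ over the design.
\end{enumerate}
If every variable is categorical with at least three levels, the conclusion holds for all $\lambda$ simultaneously.
\end{corollary}

\begin{proof}
It suffices to show that $d_T(\A)=\dim H_T=\prod_{j\in T}(L_j-1)$ for the non-maximal terms $T$ and the sets $\A$ concerned. In (a) this is immediate. In (b), $\X_jP_j$ has rank $L_j-1$ and is orthogonal to $\ind$ and to every other $\X_UP_U$.

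For (c), fix $\A$ with $1\leq|\A|\leq s$. The model it generates has at most $sL^k$ free parameters. A nonzero parameter defines a function of the variables that is nonzero with probability at least $\delta^k$. To see this, choose a maximal $U$ with $\theta_U\neq0$, counting $\mu$ as $\theta_\emptyset$, and condition on the variables outside $U$. The resulting function has top anova component $\theta_U$, so it is nonzero in some cell. That cell has conditional probability at least $\delta^{|U|}$.

Each new row therefore raises the rank of the model matrix with conditional probability at least $\delta^k$, until the rank is full. Since $sL^k\leq n\delta^k/2$, Chernoff's bound shows that the rank is deficient with probability at most $\exp(-n\delta^k/8)$. There are at most $(p+1)^{ks}\leq\exp(n\delta^k/16)$ choices of $\A$, and a union bound finishes the proof.
\end{proof}

By Theorem \ref{thm:five}, strength three in (b) cannot be lowered to strength two.

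\section{Related work and approaches}\label{sec:related}

\subsection{\textsc{glinternet} \cite{LH}}

The first part of Theorem \ref{thm:equiv} contains the equivalences of \cite{LH} for two categorical variables, two continuous variables and one of each. Its proof is their anova argument in tensor form. Detmer and Slawski \cite{DS} prove a related reduction for a standardized penalty in which the main effects are projected out of the interaction group, and they note that their approach extends to higher orders. Our main contribution is the analysis of hierarchy in Theorems \ref{thm:regular}--\ref{thm:rank}. The equivalence in \cite{LH} is correct, but the hierarchy property drawn from it needs further hypotheses.

\subsection{The latent group-lasso \cite{OJV}}

Problem \eqref{eq:ogl} is a latent group-lasso with additional constraints and scalings. Obozinski, Jacob and Vert show that the latent components are nonnegative multiples of restrictions of one dual vector, and they give a variational form of the penalty as a weighted ridge penalty. Formula \eqref{eq:theta} and Lemma \ref{lem:ridge} use these two ideas. They describe the support as likely to be a union of groups. Our results say when this is so for interaction models. For the other form of overlapping penalty, which sums norms of the coefficients themselves, Jenatton, Audibert and Bach \cite{JAB} prove an almost sure description of the support.

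\subsection{hierNet \cite{BTT}}

Bien, Taylor and Tibshirani prove that hierNet obeys strong hierarchy with probability one at a fixed $\lambda$. They assume squared error loss, a response with a density, and an added ridge penalty. Hazimeh and Mazumder \cite{HM} give an argument of the same kind for a mixed integer formulation, under a rank condition.

A ridge penalty $\frac\rho2\sum_S\|\beta_S\|^2$ would also work in \eqref{eq:gl} for a response with a density. It makes $c_S=\rho^{-1}(1-\lambda\gamma_S/\|\X_S^\top\rr\|)_+$ a locally Lipschitz function of $\rr$, so (D1) applies to \eqref{eq:Y} on $V_T\times\R$ when $d_T\geq1$. Theorems \ref{thm:two} and \ref{thm:five} show that the ridge term cannot simply be removed. Theorems \ref{thm:regular} and \ref{thm:fixed} show that generic weights can replace it, and they also cover discrete responses and the solution path.

\subsection{Genericity and uniqueness}

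The use of Sard's theorem to make active constraints independent for almost all right-hand sides is classical; see Spingarn and Rockafellar \cite{SR}. We apply it to the dual constraints \eqref{eq:kkt}, and also to their restrictions to the subspaces $V_T$. The parametrization by $w=u+\eta$ in Theorem \ref{thm:rank} is Minty's \cite{Minty}. Conditions on the design that give uniqueness are known for the lasso \cite{Tib,ES} and the group-lasso \cite{MP}. Theorem \ref{thm:regular}(a) allows any design and places the condition on the weights.

\section{Discussion}\label{sec:discussion}

The equivalence behind \textsc{glinternet} holds at every order, but it does not by itself give strong hierarchy. With equal weights, hierarchy can fail with probability close to one, even on a balanced design. An arbitrarily small random perturbation of the weights restores it under the nondegeneracy conditions of Theorems \ref{thm:regular} and \ref{thm:fixed}, and the problem to be solved is still an ordinary group-lasso.

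Our results concern exact zeros in exact arithmetic. They give no lower bound on the size of a main effect, and in the counterexamples a small perturbation of the weights produces only a small main effect. For equal weights we have a complete classification only for two categorical variables. With more variables, we do not know a simple description of the designs that fail. In particular, we have not determined whether Corollary \ref{cor:rank}(c) has an analogue, with probability taken over both the design and the response, for solutions with close to $n$ active groups.

\end{document}
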